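\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\normt}[1]{\left\Vert #1\right\Vert_{(t)}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Singular values in a random subspace by a first moment argument]
{Singular values in a random subspace of a tensor product, by a first moment argument}
\author{Claude}
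\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20; Secondary 46L54, 52A22}
\keywords{Random subspaces, singular values, free compression, spherical integrals}

\begin{abstract}
Belinschi, Collins and Nechita proved that the singular values of the unit vectors in a
random subspace of $\C^k\otimes\C^n$ of relative dimension $t$ fill out, as
$n\to\infty$, a deterministic convex set $K_{k,t}$. We give a short proof of this theorem
that does not use strong asymptotic freeness.

Outlying eigenvalues are excluded by Markov's inequality, applied to an elementary integral
over the unit sphere of the subspace. The rest is linear algebra. From free probability we
need only Voiculescu's convergence of moments and the formula for the $R$-transform of a
free compression.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BCN}, Belinschi, Collins and Nechita determined which $k$-tuples occur as singular
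values of unit vectors in a large random subspace of $\C^k\otimes\C^n$. Their work completed
the one-sided bounds of \cite{CN}, which were motivated by additivity questions in quantum
information theory. The purpose of this paper is to give a simpler proof of their main
result \cite[Theorem 5.2]{BCN}. Here it is in outline; the definitions and the full
statement are in Sections \ref{sec:setup}--\ref{sec:main}, see Theorem \ref{thm:main}.

\begin{theorem}
Fix $k$ and $t\in(0,1)$, and let $V_n\subset\C^k\otimes\C^n$ be a uniformly random subspace
of dimension $N\sim tnk$. There is a compact convex set $K_{k,t}$ such that, almost surely,
the set of singular value vectors of the unit vectors of $V_n$ is eventually contained in
each neighborhood of $K_{k,t}$, and eventually contains each compact subset of its interior.
\end{theorem}

The main difficulty is to show that the compression of $A\otimes I_n$ to $V_n$, for a
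positive $k\times k$ matrix $A$, has no eigenvalue asymptotically to the right of its
limiting spectrum. In \cite{BCN} this is deduced from the theorem of Haagerup and
Thorbj{\o}rnsen \cite{HT} and a continuity theorem for the support of a free multiplicative
convolution. The second inclusion then goes through a law of large numbers for eigenvectors.
The simplest proof known to us is that of Collins, Fukuda and Nechita \cite{CFN}. It makes
the geometric part deterministic, using theorems of Steinitz and Straszewicz, and takes the
absence of outliers from the strong asymptotic freeness theorem of Collins and Male
\cite{CM}. That theorem now has other proofs, see \cite{CGH}, but remains a substantial
result. Collins and Parraud \cite{CP} obtained a quantitative form of the first inclusion by
free stochastic calculus. Recent work on this model, such as \cite{LW}, also relies on strong
convergence.

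We prove the absence of outliers directly. Consider the average of
$\exp(\theta\scalar{x}{(A\otimes I_n)x})$ over the unit sphere of $V_n$. Its expectation is
the same average over the unit sphere of the whole space. For a suitable $\theta$, a single
outlier would make the first average exponentially larger than the second, and Markov's
inequality rules this out. The two estimates required come from one exact formula for an
integral over a simplex.

The idea of detecting the top eigenvalue with a spherical integral is not ours. It comes
from the large deviation theory of Guionnet and Husson \cite{GH} and of Guionnet and
Ma\"{\i}da \cite{GM20}, who credit a discussion with Potters; see also \cite{MP}. The
closest argument is the upper bound in \cite{GM20} for sums $A+UBU^*$, and our Lemma
\ref{lem:sphere} is a variant of \cite[Theorem 6]{GM05}. What we observe is that the method
applies to compressions, and that very little of it is needed for an almost sure statement:
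no exponential concentration of the spectral measure, no continuity theorem for spherical
integrals and no rate function. We use no result of these papers.

In the geometric part, the duality argument for the first inclusion goes back to \cite{CN}.
For the second we combine vectors with orthogonal row spaces, a device introduced in
\cite{BCN} and put in its exact form in \cite{CFN}. We apply it to a finite net of
directions, like the one used in \cite{CP} for the first inclusion. One separating
hyperplane then finishes the proof, with no study of extreme or exposed points.

Section \ref{sec:setup} describes the model. Section \ref{sec:free} recalls the $(t)$-norm
and the two textbook results that we quote, and derives one identity from them. Section
\ref{sec:rmt} excludes outliers, and Section \ref{sec:main} proves the theorem. Section
\ref{sec:boundary} is a comment on the statement.

\section{Setup and notation}\label{sec:setup}

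\subsection{Singular values in a subspace}

We regard a vector $x\in\C^k\otimes\C^n$ as a $k\times n$ matrix, so that
\begin{equation}\label{eq:trace}
\scalar{x}{(A\otimes I_n)x}=\Tr(Axx^*),\qquad A\in\M_k(\C).
\end{equation}
Following the convention of \cite{BCN}, the \emph{singular values} of $x$ are the
eigenvalues of $xx^*$. Let $\Delta_k\subset\R^k$ be the probability simplex, and let $\D_k$
be the set of positive semidefinite $k\times k$ matrices of trace one. For a subspace $V$,
let $\tilde K_V\subset\Delta_k$ consist of the vectors that list, in any order, the singular
values of some unit vector of $V$.

The eigenvalues of a self-adjoint operator $M$ on a space of dimension $r$ are written
$\ell_1(M)\geq\dots\geq\ell_r(M)$. Its \emph{eigenvalue counting measure} is
$r^{-1}\sum_i\delta_{\ell_i(M)}$.

\subsection{The random model}

We fix $t\in(0,1)$ and $k\geq2$, the case $k=1$ being trivial. Let $N=N(n)\sim tnk$, and let
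$V_n$ be a random $N$-dimensional subspace of $\C^k\otimes\C^n$ with unitarily invariant
law. The joint law of the $V_n$ is arbitrary. We write $P_n$ for the orthogonal projection
onto $V_n$, and put
\[
K_{n,k,t}=\tilde K_{V_n},\qquad \Gamma_n(A)=P_n(A\otimes I_n)\big|_{V_n}.
\]
Thus $\Gamma_n(A)$ is an operator on $V_n$, with quadratic form \eqref{eq:trace}.

\section{Free compression and the $(t)$-norm}\label{sec:free}

\subsection{Definitions}

Let $\mu$ be a compactly supported probability measure on $[0,\infty)$, and let $[\mu]$ be
the maximum of its support. For $z>[\mu]$ and $g>0$ we set
\[
G_\mu(z)=\int\frac{d\mu(s)}{z-s},\qquad
L_\mu(z,g)=gz-1-\int\log\big(g(z-s)\big)\,d\mu(s).
\]
The function $G_\mu$ is positive and real analytic, has negative derivative, and tends to
$0$ at infinity. For small $g>0$, the $R$-transform is $R_\mu(g)=G_\mu^{-1}(g)-1/g$. Note
that
\begin{equation}\label{eq:partials}
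\partial_zL_\mu(z,g)=g-G_\mu(z),\qquad \partial_gL_\mu(z,g)=z-\frac1g.
\end{equation}

\begin{definition}[\cite{BCN}]
Embed $\C^k$ unitally in a $\mathrm{II}_1$ factor $(\mathcal A,\varphi)$ so that
$a\in\R^k$ has distribution $\mu_a=k^{-1}\sum_i\delta_{a_i}$. Let $p\in\mathcal A$ be a
projection of trace $t$ that is free from $\C^k$. The \emph{$(t)$-norm} of $a$ is
$\normt a=\|pap\|$.
\end{definition}

For $a\in\R_+^k$, let $\nu_a$ be the distribution of $pap$ in
$(p\mathcal Ap,t^{-1}\varphi)$. Since $\varphi$ is faithful, $\normt a=[\nu_a]$. By
freeness, $\nu_a$ depends only on $\mu_a$. We may therefore write $\normt A=\normt a$ when
$A\geq0$ has eigenvalue vector $a$, in any order.

\subsection{Two classical results}

The first is Voiculescu's asymptotic freeness theorem \cite{V}, in its almost sure form
\cite[Theorem 5.4.10]{AGZ}, applied to $A\otimes I_n$ and a randomly rotated projection.

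\begin{theorem}\label{thm:V}
Let $A\geq0$ have eigenvalue vector $a$. Almost surely, for every $j\geq1$,
\[
\frac1{kn}\Tr\big[(P_n(A\otimes I_n)P_n)^j\big]\longrightarrow\varphi\big((pap)^j\big).
\]
Equivalently, the eigenvalue counting measure of $\Gamma_n(A)$ converges weakly to $\nu_a$.
\end{theorem}

The joint law of the $V_n$ plays no role here. Indeed, by the second Borel--Cantelli lemma,
convergence for independent $V_n$ forces the probabilities of a fixed deviation to be
summable, and this gives convergence for any joint law. Theorem \ref{thm:V} carries no
information on outliers, since it is insensitive to $o(n)$ of the eigenvalues.

The second result is due to Nica and Speicher \cite[Theorem 14.10]{NS}.

\begin{theorem}\label{thm:NS}
The free cumulants satisfy $\kappa_j(\nu_a)=t^{j-1}\kappa_j(\mu_a)$ for $j\geq1$.
Equivalently, $R_{\nu_a}(g)=R_{\mu_a}(tg)$ for all small $g>0$.
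\end{theorem}

\subsection{An identity}

We shall use Theorem \ref{thm:NS} in an integrated form.

\begin{lemma}\label{lem:identity}
Let $a\in\R_+^k$, $z>[\nu_a]$ and $g=G_{\nu_a}(z)$. There is a number $u>[\mu_a]$ such that
\[
L_{\mu_a}(u,tg)=t\,L_{\nu_a}(z,g).
\]
\end{lemma}

\begin{proof}
Since $\mu_a$ has an atom at $[\mu_a]$, the function $G_{\mu_a}$ maps $([\mu_a],\infty)$
onto $(0,\infty)$. Put $u=G_{\mu_a}^{-1}(tg)$. Both $g$ and $u$ are real analytic functions
of $z\in([\nu_a],\infty)$. The relation
\begin{equation}\label{eq:sub}
u-\frac1{tg}=z-\frac1g
\end{equation}
holds for large $z$ by Theorem \ref{thm:NS}, and therefore on this whole interval. By
\eqref{eq:partials} and \eqref{eq:sub},
\[
\frac{d}{dz}L_{\mu_a}(u,tg)=\Big(u-\frac1{tg}\Big)tg'
=t\Big(z-\frac1g\Big)g'=t\,\frac{d}{dz}L_{\nu_a}(z,g).
\]
So the two sides of the identity differ by a constant. For any $\mu$ we have
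$L_\mu(y,G_\mu(y))\to0$ as $y\to\infty$, because $(y-s)G_\mu(y)\to1$ uniformly for bounded
$s$. As $u\to\infty$ when $z\to\infty$, the constant is zero.
\end{proof}

\section{Almost sure convergence of the largest eigenvalues}\label{sec:rmt}

This section is devoted to the following statement.

\begin{theorem}\label{thm:edge}
Let $A\in\M_k(\C)$ be positive semidefinite and let $q\geq1$. Almost surely,
$\ell_q(\Gamma_n(A))\to\normt A$.
\end{theorem}

For $\theta>0$ and a self-adjoint operator $M$ on a complex Hilbert space of dimension $r$,
put
\[
Z(M,\theta)=\int\exp\big(\theta\scalar{x}{Mx}\big)\,dx,
\]
where $dx$ is the uniform probability measure on the unit sphere. In an eigenbasis of $M$ we
have $\scalar{x}{Mx}=\sum_i\ell_i(M)y_i$ with $y_i=|x_i|^2$. Hence $Z(M,\theta)$ is a
nondecreasing function of each eigenvalue. The vector $y$ is uniform on $\Delta_r$, as one
sees by normalizing a complex Gaussian vector. In other words, $(y_2,\dots,y_r)$ has density
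$(r-1)!$ on the set $T=\{y_i\geq0,\ y_2+\dots+y_r\leq1\}$.

\begin{lemma}\label{lem:sphere}
Let $M_n\geq0$ act on spaces of dimensions $r_n\to\infty$, and suppose that their eigenvalue
counting measures converge weakly to a compactly supported $\mu$. Let $\theta_n/r_n\to g>0$
and $z>[\mu]$.
\begin{enumerate}
\item If $\ell_1(M_n)\leq[\mu]$ for all $n$, then
$\limsup r_n^{-1}\log Z(M_n,\theta_n)\leq L_\mu(z,g)$.
\item If $\ell_1(M_n)\geq z$ for all $n$, and $g>G_\mu(z)$, then
$\liminf r_n^{-1}\log Z(M_n,\theta_n)\geq L_\mu(z,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $M'$ have eigenvalues $z,m_2,\dots,m_r$, where
$m_i=\min(\ell_i(M),[\mu])$. By monotonicity, $Z(M,\theta)\leq Z(M',\theta)$ in case (1),
and $Z(M,\theta)\geq Z(M',\theta)$ in case (2). Substituting $y_1=1-y_2-\dots-y_r$, we get
\begin{align*}
Z(M',\theta)&=(r-1)!\,e^{\theta z}\int_T\prod_{i=2}^re^{-\theta(z-m_i)y_i}\,dy_2\cdots dy_r\\
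&=\frac{(r-1)!\,e^{\theta z}}{\theta^{r-1}\prod_{i=2}^r(z-m_i)}\;
\P(\xi_2+\dots+\xi_r\leq1),
\end{align*}
where the $\xi_i$ are independent exponential variables with means $1/(\theta(z-m_i))$.

The $m_i$ lie in the interval $[0,[\mu]]$, on which $\log(z-s)$ and $1/(z-s)$ are
continuous, and their counting measure tends to $\mu$. By Stirling's formula, $r^{-1}$ times
the logarithm of the fraction therefore tends to $L_\mu(z,g)$. The probability is at most
one, which gives (1). In case (2), Markov's inequality yields
\[
\P(\xi_2+\dots+\xi_r\leq1)\geq1-\frac1\theta\sum_{i=2}^r\frac1{z-m_i}
\longrightarrow1-\frac{G_\mu(z)}{g}>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $a$ be the eigenvalue vector of $A$ and let $\nu=\nu_a$, so that $\normt A=[\nu]$. We
work on the event of Theorem \ref{thm:V}. Every neighborhood of $[\nu]$ eventually contains
a positive proportion of the eigenvalues of $\Gamma_n(A)$, so
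$\liminf\ell_q(\Gamma_n(A))\geq[\nu]$. It remains to show, for each rational $w>[\nu]$, that
almost surely $\ell_1(\Gamma_n(A))<w$ for large $n$.

Choose $z\in([\nu],w)$, and put $g=G_\nu(z)$ and $\theta_n=Ng$. A uniform unit vector of the
random subspace $V_n$ is a uniform unit vector of $\C^k\otimes\C^n$. Hence
\[
\E\,Z(\Gamma_n(A),\theta_n)=Z(A\otimes I_n,\theta_n).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{eq:markov}
Z(\Gamma_n(A),\theta_n)\leq n^2\,Z(A\otimes I_n,\theta_n).
\end{equation}
Take $u$ from Lemma \ref{lem:identity}. Since $\theta_n/(kn)\to tg$, Lemma
\ref{lem:sphere}(1), applied to $A\otimes I_n$ at the point $u$, gives
\[
\limsup\frac1N\log Z(A\otimes I_n,\theta_n)\leq\frac1tL_{\mu_a}(u,tg)=L_\nu(z,g).
\]
Suppose that $\ell_1(\Gamma_n(A))\geq w$ along a subsequence. Since $g>G_\nu(w)$, Lemma
\ref{lem:sphere}(2) applies at the point $w$, and along this subsequence
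\[
\liminf\frac1N\log Z(\Gamma_n(A),\theta_n)\geq L_\nu(w,g).
\]
These two estimates contradict \eqref{eq:markov}, because by \eqref{eq:partials}
\[
L_\nu(w,g)-L_\nu(z,g)=\int_z^w\big(G_\nu(z)-G_\nu(y)\big)\,dy>0. \qedhere
\]
\end{proof}

\section{The limit of $K_{n,k,t}$}\label{sec:main}

The limiting set of \cite{BCN} is
\[
K_{k,t}=\{\lambda\in\Delta_k:\ \scalar\lambda a\leq\normt a\ \text{ for all }a\in\Delta_k\}.
\]
As in \cite{BCN}, its interior is taken in the hyperplane $\sum_i\lambda_i=1$; see Section
\ref{sec:boundary}.

\subsection{The almost sure event and the main theorem}

\begin{proposition}\label{prop:uniform}
Almost surely, for every $q\geq1$,
\[
\eta_n(q):=\sup_{A\in\D_k}\big|\ell_q(\Gamma_n(A))-\normt A\big|\longrightarrow0.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:edge}, convergence holds almost surely for all $q$ and all $A$ in a
countable dense subset of $\D_k$. The maps $A\mapsto\ell_q(\Gamma_n(A))$ and
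$A\mapsto\normt A$ are $1$-Lipschitz for the operator norm. This follows from Weyl's
inequality and, for the second map, from $\|p(a-b)p\|\leq\|a-b\|_\infty$. Since $\D_k$ is
compact, the convergence is uniform.
\end{proof}

\begin{theorem}\label{thm:main}
With probability one, both of the following assertions hold.
\begin{enumerate}
\item For every open subset $\mathcal O$ of $\Delta_k$ that contains $K_{k,t}$, we have
$K_{n,k,t}\subset\mathcal O$ for all large $n$.
\item For every compact subset $\mathcal K$ of the interior of $K_{k,t}$, we have
$\mathcal K\subset K_{n,k,t}$ for all large $n$.
\end{enumerate}
\end{theorem}

We fix a sequence $(V_n)$ in the event of Proposition \ref{prop:uniform}. The rest of the
proof is deterministic.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\lambda\in K_{n,k,t}$. There are a unit vector $x\in V_n$ and a unitary $U$ with
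$xx^*=U\diag(\lambda)U^*$. For $a\in\Delta_k$ and $A=U\diag(a)U^*$, formula
\eqref{eq:trace} gives
\[
\scalar\lambda a=\Tr(Axx^*)\leq\ell_1(\Gamma_n(A))\leq\normt a+\eta_n(1).
\]
Hence every limit point of a sequence $\lambda^{(j)}\in K_{n_j,k,t}$, with $n_j\to\infty$,
belongs to $K_{k,t}$. The compact set $\Delta_k\setminus\mathcal O$ is disjoint from
$K_{k,t}$, so it meets only finitely many of the sets $K_{n,k,t}$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $e_1,\dots,e_k$ be the canonical basis of $\R^k$. By compactness there is $\delta>0$
such that
\begin{equation}\label{eq:room}
\lambda+\delta(e_i-e_l)\in K_{k,t}\qquad\text{for all }\lambda\in\mathcal K
\text{ and all }i,l.
\end{equation}
Put $\e=\delta/(4k)$. Let $B_1,\dots,B_m\in\D_k$ be an $\e$-net of $\D_k$ in the operator
norm, and put $q=mk^2$. Consider any $n$ so large that $N\geq q$ and $\eta_n(q)\leq\e$.

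\smallskip
\noindent\textbf{Step I: a polytope of attained matrices.}
Let $W_j\subset V_n$ be spanned by orthonormal eigenvectors for the $q$ largest eigenvalues
of $\Gamma_n(B_j)$. Choose unit vectors $x_j\in W_j$, one after the other, so that
$x_jx_i^*=0$ for all $i<j$. This is possible, because it imposes $(j-1)k^2<q$ homogeneous
linear equations on $x_j$. Taking adjoints, we have $x_jx_i^*=0$ whenever $i\neq j$. For
$s\in\Delta_m$, the vector $x=\sum_j\sqrt{s_j}\,x_j\in V_n$ therefore satisfies
\[
xx^*=\sum_js_j\,x_jx_j^*,
\]
and in particular has norm one. So every element of the convex hull $C$ of the matrices
$x_jx_j^*$ is equal to $xx^*$ for some unit vector $x\in V_n$.

Moreover $\Tr(B_jx_jx_j^*)\geq\ell_q(\Gamma_n(B_j))\geq\normt{B_j}-\e$. Replacing $B_j$ by a
matrix of $\D_k$ within distance $\e$ changes each of the two outer terms by at most $\e$.
Hence
\begin{equation}\label{eq:support}
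\max_{\rho\in C}\Tr(A\rho)\geq\normt A-3\e\qquad\text{for all }A\in\D_k.
\end{equation}

\smallskip
\noindent\textbf{Step II: separation.}
It suffices to show that $\diag(\lambda)\in C$ for every $\lambda\in\mathcal K$. If this
fails for some $\lambda$, there is a self-adjoint matrix $A$ with
\begin{equation}\label{eq:sep}
\Tr(A\diag(\lambda))>\max_{\rho\in C}\Tr(A\rho).
\end{equation}
The matrix $\diag(\lambda)$ and all elements of $C$ have trace one. So $A$ is not scalar,
and \eqref{eq:sep} is preserved if we add a scalar to $A$ or multiply it by a positive
number. We may thus assume that $A\in\D_k$ and that $A$ has a zero eigenvalue.

The diagonal of $A$ is a convex combination of permutations of its eigenvalue vector.
Therefore $\Tr(A\diag(\lambda))\leq\scalar\lambda a$ for some ordering $a\in\Delta_k$ of the
eigenvalues. Pick $i$ and $l$ with $a_i\geq1/k$ and $a_l=0$. By \eqref{eq:room} and the
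definition of $K_{k,t}$,
\[
\Tr(A\diag(\lambda))\leq\scalar{\lambda+\delta(e_i-e_l)}{a}-\frac\delta k
\leq\normt A-4\e.
\]
This contradicts \eqref{eq:support} and \eqref{eq:sep}.
\end{proof}

\section{A comment on the boundary of the limiting set}\label{sec:boundary}

This section is not used above. It shows that the interior in Theorem \ref{thm:main}(2)
cannot in general be replaced by the interior relative to $\Delta_k$.

Take $t=1-1/k$ and $a\in\Delta_k$. With the notation of Lemma \ref{lem:identity}, we have
$tg=G_{\mu_a}(u)\geq1/(k(u-[\mu_a]))$. By \eqref{eq:sub}, every $z>\normt a$ satisfies
\[
z=u-\frac{1-t}{tg}\geq u-k(1-t)(u-[\mu_a])=[\mu_a].
\]
So $\normt a\geq\max_ia_i$, and $K_{k,t}$ is the whole simplex. Now take
$N=(k-1)(n-1)\sim tnk$. The matrices of rank one form a variety of dimension $k+n-2$ in a
projective space of dimension $kn-1$. Since $(N-1)+(k+n-2)<kn-1$, the subspace $V_n$ almost
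surely contains no such matrix. The vertices of $\Delta_k$ therefore never belong to
$K_{n,k,t}$.

\end{document}
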